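\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gl}{GL}
\DeclareMathOperator{\re}{Re}

\title[A Linear Algebra Proof of Matricial Non-Stability]{A Linear Algebra Proof that 2-Cohomology of Finite Type Obstructs Matricial Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glebe associated an explicit asymptotic representation to an integral 2-cohomology class of finite type, and proved that it cannot be perturbed to representations if the class pairs nontrivially with 2-homology. We give a short, self-contained proof of this theorem in which Gaussian elimination replaces the winding number argument. It uses no homotopy and no matrix logarithm. It also raises the lower bound on the distance to a representation from $1/24$ to the optimal constant~$1$.
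\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a countable discrete group, and write $\|\cdot\|$ for the operator norm. Maps $\rho_n:\Gamma\to U(d_n)$ form an {\em asymptotic representation} if $\|\rho_n(g)\rho_n(h)-\rho_n(gh)\|\to0$ for all $g,h\in\Gamma$. The group is {\em matricially stable} if each such sequence admits homomorphisms $\psi_n:\Gamma\to U(d_n)$ with $\|\psi_n(g)-\rho_n(g)\|\to0$ for all $g\in\Gamma$.

Voiculescu \cite{V} found that $\Z^2$ fails to have this property. Kazhdan \cite{K} and Exel and Loring \cite{EL} detected failures of stability by the winding number of a determinant. Their method was extended by Eilers, Shulman, and S\o rensen \cite{ESS} and related to 2-homology by Dadarlat \cite{D2}, who had shown by $K$-theory that even-degree rational cohomology is an obstruction for a large class of groups \cite{D1}. Glebe \cite[Theorem~1.1]{G} then obtained explicit obstructions from central extensions. Our purpose is to give a simpler proof of that theorem, which we state with an improved bound.

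\begin{thm}\label{main}
Let $\Gamma$ be a countable discrete group, and let $x\in H^2(\Gamma;\Z)$ be the class of a central extension
$$e\longrightarrow\Z\overset{\iota}{\longrightarrow}\tilde\Gamma\overset{\varphi}{\longrightarrow}\Gamma\longrightarrow e.$$
Assume that
\begin{enumerate}
\item the Kronecker pairing sends $x$ to a nonzero element of the group $\Hom(H_2(\Gamma;\Z),\Z)$, and
\item $x$ is of {\em finite type}: $\iota(\Z)\cap\bigcap_k\Gamma_k=\{e\}$ for some sequence of finite index subgroups $\Gamma_k\le\tilde\Gamma$.
\end{enumerate}
Then Glebe's maps $\rho_n:\Gamma\to U(V_n)$, recalled in Proposition~\ref{rhon}, are defined for infinitely many $n$ and form an asymptotic representation. There is a finite set $F\subseteq\Gamma$ such that, for all sufficiently large such $n$,
$$\max_{g\in F}\|\psi(g)-\rho_n(g)\|\ge1\quad\text{for every homomorphism }\psi:\Gamma\to\Gl(V_n).$$
Hence $(\rho_n)$ cannot be perturbed to representations, unitary or otherwise, and $\Gamma$ is not matricially stable.
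\end{thm}

The substance of the theorem is the lower bound. In \cite[Sections~3.1 and~3.2]{G}, almost multiplicative maps are paired with 2-cycles by means of the matrix logarithm. The pairing is shown to be integral and homotopy invariant, and norm estimates for products and inverses then control a path from $\rho_n$ to $\psi$. This gives the bound $1/24$. Dadarlat and Glebe \cite[Section~3]{DG} found a second proof of non-perturbability. They use the homotopy invariance of the de la Harpe--Skandalis pre-determinant to show that $\Tr\log$ is additive near the identity, and they build from it a central extension which any perturbation would split.

We keep the idea of \cite{DG} that a nearby representation turns the cocycle into a coboundary. Our 1-cochain is the sum of the arguments of the Gaussian pivots of $\rho_n(g)^{-1}\psi(g)$. Both properties that we need of it come from one fact about real numbers:
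\begin{equation}\label{four}
\begin{gathered}
\text{if } |t_1|,|t_2|,|t_3|<\tfrac\pi2,\ \ |t_4|\le\tfrac\pi2,\ \text{ and }\ t_1+t_2+t_3+t_4\in2\pi\Z,\\
\text{then }t_1+t_2+t_3+t_4=0.
\end{gathered}
\end{equation}
Nothing is deformed, so there is no invariant of almost multiplicative maps to construct and no estimate to maintain along a path. The only tools are Cramer's rule and Schur triangularization, and the optimal constant comes at no extra cost. The obstructions in \cite{G,DG} do apply more widely than ours, which is stated for the projective representations that Theorem~\ref{main} concerns.

The matrix facts behind the proof are known. The sum of the arguments of the pivots is the imaginary part of $\Tr\log$. Wang, Chen, Khong, and Qiu \cite[Sections~4--6]{WCKQ} prove stronger statements about the phases of Schur complements and products, and they too take determinants of compressions to invariant subspaces. Our contribution is the elementary route from pivots to non-stability. The construction of $\rho_n$ is Glebe's, and a related one appears in \cite{ISW}. We include a short verification of it, so that no result of \cite{G} is assumed.

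Section~2 fixes notation. Section~3 contains the whole proof. Section~4 returns to $\Z^2$ and shows that the constant $1$ cannot be increased.

\section{Background Information}

\subsection{2-Cycles and 2-Cocycles}

Our conventions are those of \cite[Sections~II.3 and~IV.3]{B}, with trivial coefficients. A finite sum $c=\sum_jm_j[a_j|b_j]$, with $m_j\in\Z$ and $a_j,b_j\in\Gamma$, is a {\em 2-cycle} if $\sum_jm_j([a_j]-[a_jb_j]+[b_j])=0$ in the free abelian group on $\Gamma$. For functions $\omega$ on $\Gamma^2$ and $\beta$ on $\Gamma$, put
$$\langle\omega,c\rangle=\sum_jm_j\omega(a_j,b_j),\qquad\partial\beta(g,h)=\beta(g)-\beta(gh)+\beta(h).$$
A {\em 2-cocycle} is a function $\sigma$ with $\sigma(g,hk)+\sigma(h,k)=\sigma(g,h)+\sigma(gh,k)$.

In the setting of Theorem~\ref{main}, write $z=\iota(1)$. The cocycles $\sigma$ representing $x$ are exactly those obtained from set-theoretic sections $\theta$ of $\varphi$ by the rule
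\begin{equation}\label{section}
\theta(g)\theta(h)=z^{\sigma(g,h)}\theta(gh).
\end{equation}
We fix any such $\sigma$ and $\theta$. Assumption (1) says that $\langle\sigma,c\rangle\ne0$ for some 2-cycle $c$.

\subsection{Accretive Operators and Pivots}

An operator $A$ on a finite-dimensional complex Hilbert space is called {\em accretive} here if $\re\langle Av,v\rangle>0$ for all $v\ne0$. This holds whenever $\|A-1\|<1$. An accretive operator is invertible. Its unitary conjugates are accretive, and so is its compression $A_E$ to any subspace $E$.

Given an ordered orthonormal basis, let $A_k$ be the upper left $k\times k$ block of the matrix of $A$. If $A$ is accretive then so is each $A_k$, and we can define the {\em pivots}
$$p_k(A)=\frac{\det A_k}{\det A_{k-1}},\qquad\text{where }\det A_0=1.$$
Their product is $\det A$. We take $\arg$ to have values in $(-\pi,\pi]$.

\section{Main Results}

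Subsections~3.1 and~3.2 show that certain projective representations are far from all representations. Subsections~3.3 and~3.4 construct such projective representations and finish the proof.

\subsection{A Linear Algebra Lemma}

\begin{lemma}\label{pivots}
Let $A$ be an accretive operator on a space of dimension $d$.
\begin{enumerate}
\item In every orthonormal basis, $|\arg p_k(A)|<\pi/2$ for all $k$.
\item The sum $\Theta(A)=\sum_{k=1}^d\arg p_k(A)$ is the same in every orthonormal basis. In particular, $\Theta(u^{-1}Au)=\Theta(A)$ for every unitary $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $v\in\C^k$ solve $A_kv=(0,\dots,0,1)^T$. Its last coordinate satisfies $\re v_k=\re\langle A_kv,v\rangle>0$, and $v_k=1/p_k(A)$ by Cramer's rule.

(2) We use induction on $d$, the case $d\le1$ being trivial. Let $S$ and $S'$ be the sums in two bases, and let $E$ and $E'$ be the spans of their first $d-1$ vectors. Choose a subspace $L\subseteq E\cap E'$ of dimension $d-2$. By induction, the middle three numbers in the list
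$$S,\quad\Theta(A_E),\quad\Theta(A_L),\quad\Theta(A_{E'}),\quad S'$$
may be computed in any orthonormal bases. Consecutive entries differ, up to sign, by the argument of one pivot: for the outer steps use the given bases, and for the inner steps extend a basis of $L$ to $E$ and to $E'$. Both $S$ and $S'$ are congruent to $\arg\det A$ modulo $2\pi$, so $S=S'$ by (1) and \eqref{four}.
\end{proof}

\subsection{An Obstruction Without Winding Numbers}

\begin{thm}\label{obstruction}
Let $d\ge1$, and suppose that $\rho:\Gamma\to U(d)$ and $\omega:\Gamma^2\to\R$ satisfy $\rho(g)\rho(h)=e^{i\omega(g,h)}\rho(gh)$. Let $c=\sum_jm_j[a_j|b_j]$ be a 2-cycle with $|\omega(a_j,b_j)|\le\pi/2$ for all $j$, and put $F=\bigcup_j\{a_j,b_j,a_jb_j\}$. If some homomorphism $\psi:\Gamma\to\Gl_d(\C)$ satisfies $\|\psi(g)-\rho(g)\|<1$ for all $g\in F$, then $\langle\omega,c\rangle=0$.
\end{thm}

\begin{proof}
For $g\in F$ the operator $T(g)=\rho(g)^{-1}\psi(g)$ is accretive, because $\|T(g)-1\|<1$. Put $\beta(g)=\Theta(T(g))$. Fix $(a,b)=(a_j,b_j)$ and consider the accretive operators
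$$A=\rho(b)^{-1}T(a)\rho(b),\qquad B=T(b),\qquad C=T(ab).$$
They satisfy
$$AB=\rho(b)^{-1}\rho(a)^{-1}\psi(a)\psi(b)=e^{-i\omega(a,b)}C.$$
Choose an orthonormal basis in which $B$ is upper triangular. Then $(AB)_k=A_kB_k$ for every $k$, and taking determinants gives
$$p_k(A)\,p_k(B)=e^{-i\omega(a,b)}p_k(C).$$
By Lemma~\ref{pivots}(1) and \eqref{four},
$$\arg p_k(A)+\arg p_k(B)-\arg p_k(C)+\omega(a,b)=0.$$
Summing over $k$ and using Lemma~\ref{pivots}(2), we obtain
$$\beta(a_j)+\beta(b_j)-\beta(a_jb_j)+d\,\omega(a_j,b_j)=0.$$
Multiply by $m_j$ and sum over $j$. The terms involving $\beta$ cancel because $c$ is a cycle, which leaves $d\,\langle\omega,c\rangle=0$.
\end{proof}

\subsection{Finite Type Classes}

\begin{prop}\label{finite}
Suppose that $x=[\sigma]$ is of finite type. For infinitely many $n$ there are a finite quotient $\Gamma\to Q_n$, written $g\mapsto\bar g$, a 2-cocycle $\tau_n:Q_n^2\to\Z/n\Z$, and a function $\alpha_n:\Gamma\to\Z$ such that
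\begin{equation}\label{data}
\alpha_n(g)+\alpha_n(h)+\tau_n(\bar g,\bar h)\equiv\sigma(g,h)+\alpha_n(gh)\pmod n.
\end{equation}
\end{prop}

\begin{proof}
Given $m\ge1$, choose $k$ with $z^{m!}\notin\Gamma_k$. The intersection $N$ of the conjugates of $\Gamma_k$ is normal and has finite index in $\tilde\Gamma$. The order $n$ of $zN$ does not divide $m!$, so $n>m$.

The group $\tilde\Gamma/N$ is a central extension of $Q_n=\Gamma/\varphi(N)$ by $\langle zN\rangle\cong\Z/n\Z$. Choose a section $s$ of this extension, and let $\tau_n$ be its cocycle, so that $s(p)s(q)=z^{\tau_n(p,q)}s(pq)$. Since $\theta(g)N$ lies over $\bar g$, it equals $z^{\alpha_n(g)}s(\bar g)$ for some integer $\alpha_n(g)$. Reducing \eqref{section} modulo $N$ now gives \eqref{data}.
\end{proof}

\subsection{The Asymptotic Representation}

In the language of \cite{G}, equation \eqref{data} says precisely that $\sigma_n=\sigma-\partial\alpha_n$ is of $n$-$Q_n$ type. The maps below are therefore those of \cite[Proposition~3.17]{G}, with all the choices allowed there.

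\begin{prop}\label{rhon}
Let $Q_n,\tau_n,\alpha_n$ be any data as in Proposition~\ref{finite}. Put $\zeta=e^{2\pi i/n}$, and let $V_n=\ell^2(Q_n)$, with standard basis $(\delta_q)_{q\in Q_n}$. The formula
$$\rho_n(g)\delta_q=\zeta^{\alpha_n(g)+\tau_n(\bar g,q)}\,\delta_{\bar gq}$$
defines unitaries on $V_n$ which satisfy $\rho_n(g)\rho_n(h)=\zeta^{\sigma(g,h)}\rho_n(gh)$.
\end{prop}

\begin{proof}
Each $\rho_n(g)$ permutes the basis up to scalars of modulus one, so it is unitary. We have $\rho_n(g)\rho_n(h)\delta_q=\zeta^r\delta_{\bar g\bar hq}$, where, by the cocycle identity and \eqref{data},
\begin{align*}
r&\equiv\alpha_n(g)+\alpha_n(h)+\tau_n(\bar g,\bar hq)+\tau_n(\bar h,q)\\
&\equiv\alpha_n(g)+\alpha_n(h)+\tau_n(\bar g,\bar h)+\tau_n(\bar g\bar h,q)\\
&\equiv\sigma(g,h)+\alpha_n(gh)+\tau_n(\bar g\bar h,q)\pmod n.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
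By Propositions~\ref{finite} and~\ref{rhon}, the map $\rho_n$ is defined for infinitely many $n$, and along these $n$
$$\|\rho_n(g)\rho_n(h)-\rho_n(gh)\|=|e^{2\pi i\sigma(g,h)/n}-1|\longrightarrow0.$$
Choose a 2-cycle $c=\sum_jm_j[a_j|b_j]$ with $\langle\sigma,c\rangle\ne0$, and let $F=\bigcup_j\{a_j,b_j,a_jb_j\}$. For $n\ge4\max_j|\sigma(a_j,b_j)|$, Theorem~\ref{obstruction} applies to $\rho_n$ with $\omega=2\pi\sigma/n$. Since $\langle\omega,c\rangle\ne0$, every homomorphism $\Gamma\to\Gl(V_n)$ is at distance at least $1$ from $\rho_n$ at some point of $F$. As $F$ is finite and independent of $n$, no sequence of representations approximates $(\rho_n)$ pointwise.
\end{proof}

\begin{rmk}
The hypothesis $\|\psi(g)-\rho(g)\|<1$ was used only to make $T(g)$ accretive. A unitary $T$ is accretive as soon as $\|T-1\|<\sqrt2$, because $\|Tv-v\|^2=2-2\re\langle Tv,v\rangle$ for unit vectors $v$. For unitary $\psi$, the bound in Theorem~\ref{main} therefore improves to $\sqrt2$.
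\end{rmk}

\section{Examples}

\subsection{Voiculescu's Matrices}

On $\Gamma=\Z^2$ take the cocycle $\sigma(g,h)=g_2h_1$. With $a=(1,0)$ and $b=(0,1)$, the cycle $c=[b|a]-[a|b]$ has $\langle\sigma,c\rangle=1$ and $F=\{a,b,a+b\}$. Define unitaries on $\ell^2(\Z/n\Z)$ by $u\delta_j=\delta_{j+1}$ and $v\delta_j=\zeta^j\delta_j$. Since $vu=\zeta uv$, the map $\rho(g)=u^{g_1}v^{g_2}$ satisfies $\rho(g)\rho(h)=\zeta^{\sigma(g,h)}\rho(g+h)$. For $n\ge4$, Theorem~\ref{obstruction} gives
$$\max\{\|X-u\|,\ \|Y-v\|,\ \|XY-uv\|\}\ge1$$
for all commuting invertible matrices $X$ and $Y$. This recovers the theorem of \cite{V}.

\subsection{Optimality of the Constant}

Keep the same $\sigma$, $c$, and $F$. The corresponding extension is the integer Heisenberg group, which is residually finite, so Theorem~\ref{main} applies. For $0<\varepsilon<1$, the scalar representation $\psi(g)=\varepsilon^{g_1+g_2}\cdot1$ has norm at most $\varepsilon$ on $F$. Hence
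$$\max_{g\in F}\|\psi(g)-\rho_n(g)\|\le1+\varepsilon.$$
For $n\ge4$, the distance on $F$ from $\rho_n$ to the set of all representations on $V_n$ is thus exactly $1$. In particular, the constant in Theorem~\ref{obstruction} is best possible.

\begin{thebibliography}{99}

\bibitem{B} K.~S. Brown, {\em Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{D1} M.~Dadarlat, {\em Obstructions to matricial stability of discrete groups and almost flat K-theory}, Adv. Math. 384 (2021), 107722.

\bibitem{D2} M.~Dadarlat, {\em Quasi-representations of groups and two-homology}, Comm. Math. Phys. 393 (2022), 267--277.

\bibitem{DG} M.~Dadarlat and F.~Glebe, {\em Central extensions and almost representations}, arXiv:2502.04590.

\bibitem{ESS} S.~Eilers, T.~Shulman, and A.~P.~W. S\o rensen, {\em $C^*$-stability of discrete groups}, Adv. Math. 373 (2020), 107324.

\bibitem{EL} R.~Exel and T.~Loring, {\em Almost commuting unitary matrices}, Proc. Amer. Math. Soc. 106 (1989), 913--915.

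\bibitem{G} F.~Glebe, {\em A constructive proof that many groups with non-torsion 2-cohomology are not matricially stable}, Groups Geom. Dyn. (2024); arXiv:2204.10354. Numbering refers to the version dated July 2022.

\bibitem{ISW} A.~Ioana, P.~Spaas, and M.~Wiersma, {\em Cohomological obstructions to lifting properties for full $C^*$-algebras of property (T) groups}, Geom. Funct. Anal. 30 (2020), 1402--1438.

\bibitem{K} D.~Kazhdan, {\em On $\varepsilon$-representations}, Israel J. Math. 43 (1982), 315--323.

\bibitem{V} D.~Voiculescu, {\em Asymptotically commuting finite rank unitary operators without commuting approximants}, Acta Sci. Math. (Szeged) 45 (1983), 429--431.

\bibitem{WCKQ} D.~Wang, W.~Chen, S.~Z. Khong, and L.~Qiu, {\em On the phases of a complex matrix}, Linear Algebra Appl. 593 (2020), 152--179; arXiv:1904.07211.

\end{thebibliography}
\end{document}
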